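\documentclass[12pt, a4paper]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{stmaryrd}
\theoremstyle{plain}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{lemma*}{Lemma}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark*}{Remark}
\newtheorem*{corollary*}{Corollary}

\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\ord{{\rm ord}}
\def\lb{\llbracket}
\def\rb{\rrbracket}

\title{Integrality of formal group laws, one degree at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Vlasenko proved that a one-dimensional formal group law is $p$-integral exactly when a certain transform of the coefficients of its logarithm, the $p$-sequence, satisfies a family of congruences. We give a short proof of this theorem. The terms of the $p$-sequence turn out to be the coordinates of the logarithm in an explicit basis of power series, and in this basis both implications follow from one induction on the degree. The argument also locates the first degree in which integrality fails.

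The proof uses only elementary facts about binomial coefficients. In particular, it needs neither the functional equation lemma, nor its converse, nor $p$-typical group laws. The sources of its ideas are described in the last part of the introduction.

\section{Introduction}\label{sec:intro}

Throughout, $p$ is a prime and $R$ is a commutative ring with identity and without additive torsion. We suppose given a Frobenius lift, that is, a ring endomorphism $\sigma$ of $R$ with $\sigma(r)\equiv r^p \bmod pR$ for all $r$. Put
\[
A=R\otimes\Z_{(p)}\,,\qquad K=R\otimes\Q\,,
\]
so that $R\subseteq A\subseteq K$. A polynomial or power series over $K$ is called \emph{integral} if its coefficients lie in $A$. We let $\sigma$ act on $K\lb x,y\rb$ by its $\Q$-linear extension on coefficients and by $\sigma(x)=x^p$, $\sigma(y)=y^p$.

A sequence $b_0=1,b_1,b_2,\ldots$ in $R$ determines a formal group law $F$ over $K$ with logarithm $f$:
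\begin{equation}\label{law}
f(x)=\sum_{n\ge1}\frac{b_{n-1}}{n}\,x^n\,,\qquad F(x,y)=f^{-1}\bigl(f(x)+f(y)\bigr)=x+y+\ldots
\end{equation}
The problem is to decide from the $b_n$ whether $F$ is integral. Let $\ell(n)$ be the number of digits of $n$ in base $p$, with $\ell(0)=1$; thus $\ell(n)$ is the least $s\ge1$ for which $n<p^s$. For $m,j\ge0$ write $m*j=m+jp^{\ell(m)}$. If $j>0$, this operation concatenates the digits of $m$ and $j$, and $\ell(m*j)=\ell(m)+\ell(j)$.

\begin{definition*}[\cite{MV,V}] The \emph{$p$-sequence} of $\{b_n\}$ consists of the elements
\begin{equation}\label{pseq}
c_n=\sum(-1)^{r-1}\,b_{n_1}\,\sigma^{\ell(n_1)}(b_{n_2})\cdots\sigma^{\ell(n_1)+\ldots+\ell(n_{r-1})}(b_{n_r})\;\in R\,,\qquad n\ge0\,,
\end{equation}
the sum being over all ways to write $n=n_1*\ldots*n_r$ with $r\ge1$, $n_1\ge0$ and $n_2,\ldots,n_r>0$.
\end{definition*}

\begin{theorem}\label{main} The formal group law~\eqref{law} has coefficients in $R\otimes\Z_{(p)}$ if and only if
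\begin{equation}\label{cong}
c_{mp^k-1}\in p^kR\qquad\text{for all }\; m>1,\ k\ge0\,.
\end{equation}
More precisely, for each $N\ge1$, the terms of $F$ of total degree at most $N$ are integral if and only if the congruences~\eqref{cong} with $mp^k\le N$ hold.
\end{theorem}

The first assertion is the main theorem of~\cite{V} (Theorem~1 there), which had been conjectured by Delaygue. It follows from the second, which we prove in Section~\ref{sec:criterion}. An element of $K$ that lies in $R\otimes\Z_{(p)}$ for every $p$ lies in $R$, so one also gets the global criterion of~\cite{V}.

\begin{corollary*} If $R$ has a Frobenius lift at every prime, then $F$ is defined over $R$ if and only if, at every prime $p$, the $p$-sequence satisfies~\eqref{cong}.
\end{corollary*}

For completeness we also treat the second theorem of~\cite{V}, which concerns local invariants. For this, let $R$ be a complete discrete valuation ring with maximal ideal $pR$, and let $F$ be defined over $R$. Theorem~\ref{main} provides a functional equation
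\begin{equation}\label{fe}
f-\frac1p\sum_{s\ge1}v_s\,\sigma^s(f)\;\in\;R\lb x\rb\,,\qquad v_s\in R
\end{equation}
(see the remark in Section~\ref{sec:criterion}). The \emph{height} $h$ of $F$ is the least $s$ for which $v_s$ is a unit, and $h=\infty$ if there is no such $s$. By Honda's theory (\cite{Ho}, \cite[\S 20.3]{H}), $h$ depends only on $F$, and if $h<\infty$ there are unique $\alpha_1,\ldots,\alpha_{h-1}\in pR$ and $\alpha_h\in R^\times$ with
\begin{equation}\label{charpoly}
f-\frac1p\sum_{s=1}^h\alpha_s\,\sigma^s(f)\;\in\;R\lb x\rb\,.
\end{equation}
One calls $p-\sum\alpha_sT^s$ the \emph{characteristic polynomial} of $F$. These facts serve only to define the invariants in the next statement, and play no part in the proof of Theorem~\ref{main}.

\begin{theorem}[{\cite[Theorem~2]{V}}]\label{local} If $h=\infty$, then $b_{p^n-1}\in p^nR$ for all $n$. If $h<\infty$, the elements $\beta_n=b_{p^n-1}/p^{\,n-\lfloor n/h\rfloor}$ have the following properties.
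\begin{itemize}
\item[(i)] Every $\beta_n$ lies in $R$, and $\beta_n$ is a unit when $h\mid n$.
\item[(ii)] $\beta_{kh}\equiv\beta_h\,\sigma^h(\beta_h)\cdots\sigma^{(k-1)h}(\beta_h)\mod p$ for $k\ge1$.
\item[(iii)] For $k\ge1$ let $D_k=\bigl(p^{\varepsilon_{ij}}\sigma^{j+1}(\beta_{kh-1+i-j})\bigr)_{0\le i,j<h}$, where $\varepsilon_{ij}=1$ if $i\le j<h-1$ and $\varepsilon_{ij}=0$ otherwise. Then $\det D_k$ is a unit, congruent to $(-1)^{h-1}\prod_{s=1}^{kh-1}\sigma^s(\beta_h)$ modulo $p$, and
\[
(\alpha_1/p,\ldots,\alpha_{h-1}/p,\alpha_h)^{t}\;\equiv\;D_k^{-1}\,(\beta_{kh},\ldots,\beta_{kh+h-1})^{t}\mod p^k\,.
\]
\end{itemize}
\end{theorem}

This is proved in Section~\ref{sec:local}. Section~\ref{sec:application} applies Theorem~\ref{main} to L-functions.

\bigskip

{\bf Relation to the existing literature.} The only earlier proof of the criterion known to us is the one in~\cite{V}. It obtains sufficiency from Hazewinkel's functional equation lemma \cite[\S 2.2]{H}. For necessity it invokes three results: the existence of a functional equation for every integral law \cite[Proposition~20.1.3]{H}, the isomorphism of such a law with its $p$-typical part \cite[Theorem~16.4.14]{H}, and a further part of the functional equation lemma. It also needs an induction comparing two functional equations and an induction on the number of digits. The later papers \cite{V2,BV} likewise derive integrality from the functional equation lemma, and Zhang~\cite{Z} gives a geometric proof for the laws attached to Laurent polynomials. Debaisieux~\cite{D} has a different criterion, in height one, in terms of endomorphisms.

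Several of our ingredients are known, although we prove all of them here. The $p$-sequence originates in~\cite{MV}, and the recursion~\eqref{rec} below appears in~\cite{V}. Building a law degree by degree, with $(x+y)^N-x^N-y^N$ governing the step in degree $N$, is Lazard's method~\cite{L}. The closest precedent for our induction is Honda~\cite[\S\S 2--3]{Ho}, who uses this polynomial to construct functional equations over unramified discrete valuation rings. The comparison of $G^{p^s}$ with $\sigma^s(G)$ in~\eqref{frob} is the device behind his integrality theorem and behind the functional equation lemma. What we add is the expansion~\eqref{expansion}. With it no functional equation has to be constructed, compared with another or transported along an isomorphism, and both implications are read off from the single identity~\eqref{key}. In Section~\ref{sec:local} we follow the argument of~\cite{V} for part~(iii), and observe that it yields (i) and (ii) as well.

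\section{The criterion of integrality}\label{sec:criterion}

For $n\ge1$ define
\[
\varphi_n(x)=\sum_{j\ge0}\frac{n}{n+jp^s}\;\sigma^s(b_j)\;x^{n+jp^s}=x^n+\ldots\,,\qquad\text{where }s=\ell(n-1)\,.
\]

\begin{lemma*} If $n=p^s$ with $s\ge1$, then $\varphi_n=\sigma^s(f)$. For every other $n$ the series $\varphi_n$ is integral. Moreover,
\begin{equation}\label{expansion}
f=\sum_{n\ge1}\frac{c_{n-1}}{n}\,\varphi_n\,.
\end{equation}
\end{lemma*}

\begin{proof} If $n=p^s$ with $s\ge1$, then $\ell(n-1)=s$ and $n/(n+jp^s)=1/(j+1)$, so $\varphi_n=\sigma^s(f)$. For any other $n$ we have $n<p^s$, where $s=\ell(n-1)$. Hence $\ord_p(n+jp^s)=\ord_p(n)$, and $\varphi_n$ is integral.

The term of~\eqref{pseq} with $r=1$ is $b_n$. Group the other terms according to $m=n_1*\ldots*n_{r-1}$ and $j=n_r>0$. Each group sums to $-c_m\sigma^{\ell(m)}(b_j)$. As $b_0=1$, this gives
\begin{equation}\label{rec}
b_n=\sum_{\substack{m,j\ge0\\ m*j=n}}c_m\,\sigma^{\ell(m)}(b_j)\,,\qquad\text{that is,}\qquad f'(x)=\sum_{m,j\ge0}c_m\,\sigma^{\ell(m)}(b_j)\,x^{m+jp^{\ell(m)}}\,.
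\end{equation}
For fixed $m$ the sum over $j$ on the right is $\frac{c_m}{m+1}\varphi_{m+1}'(x)$. Integrating, we get~\eqref{expansion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}] Let $(C_n)$ be the condition that $c_{n-1}\in p^kR$ for every factorization $n=mp^k$ with $m>1$, and let $F_n$ be the homogeneous part of $F$ of degree $n$. We argue by induction on $N$. The case $N=1$ is clear, since $F_1=x+y$ and $(C_1)$ is empty. Let $N\ge2$. Each side of the equivalence implies the same side for $N-1$. By the inductive hypothesis we may therefore assume both that
\[
G=F_1+\ldots+F_{N-1}
\]
is integral and that $(C_n)$ holds for all $n<N$. We must show that $F_N$ is integral if and only if $(C_N)$ holds.

We compute modulo terms of total degree greater than $N$; these form an ideal stable under $\sigma$. For $g\in xK\lb x\rb$ put
\[
\delta g=g\bigl(G(x,y)\bigr)-g(x)-g(y)\,.
\]
Since $f(x)+f(y)=f(G+F_N)=f(G)+F_N$, we have $\delta f=-F_N$. Also $\delta\varphi_N=(x+y)^N-x^N-y^N$, and $\delta\varphi_n=0$ for $n>N$. Applying the $K$-linear map $\delta$ to~\eqref{expansion} thus gives
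\begin{equation}\label{key}
-F_N=\sum_{n=1}^{N}\frac{c_{n-1}}{n}\,\delta\varphi_n\,.
\end{equation}

\emph{We claim that the $n$th summand is integral whenever $(C_n)$ holds.} If $n$ is not among $p,p^2,\ldots$, then $c_{n-1}/n\in A$: this is trivial for $n=1$, and otherwise it is $(C_n)$ with $m$ prime to $p$. Since $\varphi_n$ and $G$ are integral, so is $\delta\varphi_n$, and the claim follows.

If $n=p^s$ with $s\ge1$, then $(C_n)$ with $m=p$ gives $c_{n-1}/n\in p^{-1}A$, so we need $\delta\varphi_n$ to have coefficients in $pA$. Now $\sigma^s(\delta f)=-\sigma^s(F_N)=0$, because $p^sN>N$. Hence
\begin{equation}\label{frob}
\delta\varphi_n=\delta(\sigma^sf)-\sigma^s(\delta f)=\sum_{j\ge1}\sigma^s(b_{j-1})\;\frac{(G^{p^s})^j-\sigma^s(G)^j}{j}\,.
\end{equation}
As $\sigma$ induces the $p$th power map on $(A/pA)[x,y]=(R/pR)[x,y]$, we have $G^{p^s}\equiv\sigma^s(G)$ modulo $pA[x,y]$. By the binomial theorem, $u\equiv w \bmod p^i$ with $i\ge1$ implies $u^p\equiv w^p\bmod p^{i+1}$. The $j$th numerator in~\eqref{frob} is therefore divisible by $p^{1+\ord_p(j)}$, and every fraction lies in $pA[x,y]$. This proves the claim.

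If $(C_N)$ holds, the claim applies to all summands in~\eqref{key}, so $F_N$ is integral.

Conversely, let $F_N$ be integral. The claim applies to the summands with $n<N$, so the remaining summand $\frac{c_{N-1}}{N}\bigl((x+y)^N-x^N-y^N\bigr)$ is integral too. Let $N=mq$ with $q=p^k$ and $m>1$. Then $0<q<N$, and the coefficient of $x^qy^{N-q}$ in this summand is
\[
\frac{c_{N-1}}{N}\binom{N}{q}=\frac{c_{N-1}}{q}\;\prod_{i=1}^{q-1}\frac{N-i}{i}\,.
\]
For $0<i<q$ we have $\ord_p(i)<k\le\ord_p(N)$, so each factor $(N-i)/i$ is a unit of $\Z_{(p)}$. Hence $c_{N-1}\in R\cap p^kA$. This intersection equals $p^kR$, because integers prime to $p$ are invertible in $R/p^kR$. Thus $(C_N)$ holds.
\end{proof}

\begin{remark*} If $F$ is integral, then $v_s=c_{p^s-1}/p^{s-1}\in R$ by~\eqref{cong}, and the lemma shows that
\[
f-\frac1p\sum_{s\ge1}v_s\,\sigma^s(f)=\sum_{n\ne p,p^2,\ldots}\frac{c_{n-1}}{n}\,\varphi_n\;\in\;A\lb x\rb\,.
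\]
So the explicit functional equation found in~\cite{V} is a consequence of our argument.
\end{remark*}

\section{The local invariants}\label{sec:local}

Here $R$ is a complete discrete valuation ring with maximal ideal $pR$, and $F$ is defined over $R$.

\begin{proof}[Proof of Theorem~\ref{local}] If $h=\infty$, all $v_s/p$ in~\eqref{fe} lie in $R$. Induction on the degree then gives $f\in R\lb x\rb$, and in particular $b_{p^n-1}\in p^nR$.

Let $h<\infty$, and set $\beta_n=0$ for $n<0$. The coefficient of $x^{p^n}$ in $\sigma^s(f)$ is $p^{-\lfloor(n-s)/h\rfloor}\sigma^s(\beta_{n-s})$. Write $n=kh+i$ with $k\ge0$ and $0\le i<h$. Taking the coefficient of $x^{p^n}$ in~\eqref{charpoly} and multiplying by $p^k$, we find
\begin{equation}\label{asd}
\beta_n-\sum_{s=1}^{i}\frac{\alpha_s}{p}\,\sigma^s(\beta_{n-s})-\sum_{s=i+1}^{h}\alpha_s\,\sigma^s(\beta_{n-s})\;\in\;p^kR\,.
\end{equation}
Since $\alpha_s\in pR$ for $s<h$, induction on $n$ shows that $\beta_n\in R$. For $i=0$ and $k\ge1$, relation~\eqref{asd} gives $\beta_{kh}\equiv\alpha_h\,\sigma^h(\beta_{(k-1)h})\bmod p$. As $\beta_0=1$, it follows that $\beta_h\equiv\alpha_h$ is a unit, and (i) and (ii) follow by induction on $k$.

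For fixed $k\ge1$, the $h$ relations~\eqref{asd} say that $D_k(\alpha_1/p,\ldots,\alpha_{h-1}/p,\alpha_h)^t$ is congruent to $(\beta_{kh},\ldots,\beta_{kh+h-1})^t$ modulo $p^k$. Modulo $p$, the top row of $D_k$ vanishes except for its last entry $\sigma^h(\beta_{(k-1)h})$. The complementary submatrix is lower triangular modulo $p$, with diagonal entries $\sigma^i(\beta_{kh})$, $1\le i<h$. By~(ii),
\[
\det D_k\equiv(-1)^{h-1}\sigma^h(\beta_{(k-1)h})\prod_{i=1}^{h-1}\sigma^i(\beta_{kh})\equiv(-1)^{h-1}\prod_{s=1}^{kh-1}\sigma^s(\beta_h)\mod p\,.
\]
So $D_k$ is invertible over $R$, and (iii) follows.
\end{proof}

\section{An application to L-functions}\label{sec:application}

Take $R=\Z$, and let $b_{n-1}=a_n$ be the coefficients of a formal Dirichlet series with an Euler factor at $p$. By this we mean that $a_1=1$, that $a_{mp^k}=a_ma_{p^k}$ for $p\nmid m$, and that
\[
\sum_{k\ge0}a_{p^k}T^k=(1+\gamma_1T+\ldots+\gamma_dT^d)^{-1}\,,\qquad\gamma_s\in\Z\,.
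\]
Set $\gamma_s=0$ for $s>d$. The first assertion below is known (\cite[Proposition~3]{V}, where it is traced to Honda). The second uses the degree-by-degree form of Theorem~\ref{main}.

\begin{proposition} The law $F$ is integral if and only if $p^{s-1}\mid\gamma_s$ for all $s\ge1$. If $s$ is the first index at which this fails, then $p$ first occurs in a denominator of $F$ in degree $p^s$.
\end{proposition}

\begin{proof} The assumptions on $a_n$ give
\[
f=-\sum_{s\ge1}\frac{\gamma_s}{p^s}\,\varphi_{p^s}+\sum_{p\nmid n}\frac{a_n}{n}\,x^n\,.
\]
Since $\varphi_n=x^n+\ldots$, every series in $x\Q\lb x\rb$ has a unique expansion in the $\varphi_n$. For $p\nmid n$ all exponents in $\varphi_n$ are prime to $p$, so the expansion of the last sum involves only these $\varphi_n$. Comparison with~\eqref{expansion} shows that $c_{p^s-1}=-\gamma_s$, and that $c_{n-1}=0$ for all other multiples $n$ of $p$. Now apply Theorem~\ref{main}.
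\end{proof}

For instance, the square of the Riemann zeta function has $\gamma_2=1$ at every prime. Each prime $p$ therefore enters the denominators of its formal group law in degree exactly $p^2$.

\end{document}
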